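\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\BS}{{\mathbb S^2}}
\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\CR}{\mathcal R}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\jj}{\mathbf j}
\newcommand{\sa}{\mathsf a}
\newcommand{\sX}{\mathsf X}
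\newcommand{\er}{\mathfrak e_N}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[From Brownian rods to the Ericksen--Leslie equation]
{The hydrodynamic limit of interacting Brownian rods to the Ericksen--Leslie equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Ericksen--Leslie equation from a stochastic system of $N$ rods on a three-dimensional lattice, without passing through the Doi--Onsager equation. The rods interact by a Maier--Saupe potential of range $\sqrt\ve$, and the Deborah number is $\ve\to0$. The only relation imposed on $N$ and $\ve$ is that the number $N\ve^{3/2}$ of rods within one interaction range tends to infinity, however slowly. Without flow, the limit is a global weak solution of the harmonic map heat flow. When the rods are coupled to the Fourier modes of degree at most $K$ of a fluctuating solvent, the limit is a global weak solution of a Galerkin form of the Ericksen--Leslie equation. For well prepared data it stays within $O(1/K)$ of the smooth solution of the full equation with the Kuzuu--Doi coefficients. The main difficulty is to identify the elastic torque, a quadratic expression whose factors are dominated by thermal fluctuations. We do so with a Gaussian domination inequality twisted by local rotations. The method also gives the hydrodynamic limit of the nearest-neighbour Lebwohl--Lasher model when the temperature tends to zero arbitrarily slowly.
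\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Doi--Onsager theory}

A nematic liquid crystal consists of elongated molecules that share a preferred direction. The kinetic theory of Onsager and Doi \cite{DE} describes it by the density $f(t,x,m)$ of rods at $x$ with orientation $m\in\BS$. In the scaling of \cite{EZ,WZZ},
\begin{equation}\label{DO}
\pa_tf+v\cdot\nabla f=\frac1\ve\CR\cdot\big(\CR f+f\CR\,\mathcal U_\ve f\big)-\CR\cdot(m\times\kappa_vm\,f).
\end{equation}
Here $\CR=m\times\nabla_m$, $v$ is the fluid velocity, $\kappa_v=(\pa_jv_i)$, and $\ve$ is the Deborah number. The potential $\mathcal U_\ve f$ is the integral of $f(x',m')$ against $\alpha|m\times m'|^2g_\ve(x-x')$, where $g_\ve$ is a probability kernel of range $\sqrt\ve$.

Put $q(m)=m\otimes m-I/3$. It lies in the five-dimensional space $\mathcal S_0$ of symmetric traceless matrices, and $|m\times m'|^2=\frac23-q(m):q(m')$. Up to a constant, the homogeneous free energy is
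\[
A[f]=\int_\BS f\log f\,dm-\frac\alpha2\Big|\int_\BS qf\,dm\Big|^2 .
\]
We assume throughout that $\alpha$ is in the nematic range, that is, the minimizers of $A$ among probability densities are exactly
\begin{equation}\label{nematic}
h_n(m)=Z^{-1}e^{\alpha S_2(m\cdot n)^2},\qquad n\in\BS,\quad S_2>0 .
\end{equation}
This holds for every $\alpha>7.5$, by the classification of the critical points \cite{FS,LZZ} and of their stability; see \cite[Propositions 3.1 and 3.2]{WZZ}. We write $\langle\cdot\rangle_{h}$ for the average against $h$. The numbers $S_2$ and $S_4$ are the $h_n$-averages of the second and fourth Legendre polynomials of $m\cdot n$, and $\langle q\rangle_{h_n}=S_2q(n)$.

\subsection{The Ericksen--Leslie theory}

The continuum theory keeps only the director $n(t,x)\in\BS$ and the velocity. With $D=D_v=\frac12(\kappa_v+\kappa_v^T)$ and $\mathring n=\pa_tn+v\cdot\nabla n-\frac12\curl v\times n$, it reads
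\begin{equation}\label{EL}
\begin{aligned}
&\varrho(\pa_tv+v\cdot\nabla v)=-\nabla p+\eta_s\Delta v+\nabla\cdot(\sigma^L+\sigma^E),\qquad\nabla\cdot v=0,\\
&n\times\big(k\Delta n-\gamma_1\mathring n-\gamma_2Dn\big)=0 .
\end{aligned}
\end{equation}
Here $\varrho,\eta_s>0$, $(\nabla\cdot\sigma)_j=\pa_i\sigma_{ij}$, $\sigma^E_{ij}=-k\,\pa_in\cdot\pa_jn$, and
\[
\sigma^L=\alpha_1(n\cdot Dn)\,n\otimes n+\alpha_2\,n\otimes\mathring n+\alpha_3\,\mathring n\otimes n+\alpha_4D+\alpha_5\,n\otimes Dn+\alpha_6\,Dn\otimes n .
\]
The molecular theory predicts the following coefficients \cite{KD,EZ,WZZ}. Let $\mathcal A=-\CR\cdot h_n\CR$, and let $e\perp n$ be a unit vector. Then
\begin{equation}\label{coef}
\begin{gathered}
k=2\alpha S_2^2,\qquad\gamma_1=\int_\BS(e\cdot\CR h_n)\,\mathcal A^{-1}(e\cdot\CR h_n)\,dm>0,\qquad\gamma_2=-S_2,\\
\alpha_1=-\tfrac12S_4,\qquad\alpha_2=-\tfrac12(S_2+\gamma_1),\qquad\alpha_3=-\tfrac12(S_2-\gamma_1),\\
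\alpha_4=\tfrac4{15}-\tfrac5{21}S_2-\tfrac1{35}S_4,\qquad\alpha_5=\tfrac67S_2+\tfrac17S_4,\qquad\alpha_6=\tfrac17(S_4-S_2).
\end{gathered}
\end{equation}
The value of $k$ corresponds to the Yukawa kernel $g_\ve=(1-\ve\Delta)^{-1}$, which we use. In the notation of \cite[Section 8]{WZZ}, $\gamma_1=S_2/\lambda$.

\subsection{From the rods to the Ericksen--Leslie theory}

Kuzuu and Doi \cite{KD} and E and Zhang \cite{EZ} passed formally from \eqref{DO} to \eqref{EL}; see also \cite{DFL}. Wang, Zhang and Zhang \cite{WZZ} proved this limit for smooth solutions by a Hilbert expansion. Liu and Wang \cite{LW} obtained weak solutions of the harmonic map heat flow when there is no fluid.

The purpose of these works is to deduce the continuum theory from molecules. However, \eqref{DO} is already a mean-field approximation. If $\ell$ is the interaction range in units of the intermolecular distance, then starting from \eqref{DO} amounts to letting $\ell\to\infty$ first and $\ve\to0$ afterwards. In a real sample the opposite order is the relevant one, since $\ell$ is moderate and $\ve$ is extremely small. The difference is serious. The elastic energy per rod is of order $\ve$, while the correlations neglected in \eqref{DO} are expected to contribute about $\ell^{-3}$ per rod. When $\ell^{-3}\gg\ve$, the error of the kinetic description is larger than the quantity that drives \eqref{EL}.

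One therefore has to prove a hydrodynamic limit in a phase with a broken continuous symmetry. The entropy methods of \cite{GPV,Y} work at the scale of the volume, where the elastic energy is invisible, and the gradient models of \cite{FuS} rely on convexity. The closest earlier result known to us is due to Gao, Kirkpatrick, Marzuola, Mattingly and Newhall \cite{Gao}. They derive smooth solutions of the harmonic map heat flow from a chain of Heisenberg spins whose inverse temperature is a large power of the number of sites, and they note that the hydrodynamic limit of such models is not understood.

We prove the limit with \emph{no relation between the rates} at which $\ell\to\infty$ and $\ve\to0$. Thus the separation of scales may be taken first and the mean-field limit second, which is the order used in equilibrium by Lebowitz and Penrose \cite{LP}. The proof has three parts.

\begin{itemize}
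\item[1.] The elastic torque is the divergence of a current of the form $\Phi\wedge\nabla\Phi$, where $\Phi$ is the local mean field. The available pointwise bound on $\nabla\Phi$ is of order $\ve^{-1/2}$, so the product does not pass to the limit by compactness. We combine Gaussian domination \cite{FSS} with the diamagnetic inequality \cite{BFS} in one estimate, in which the rotation and the translation can be made to cancel on the macroscopic profile. This cancellation identifies the current, and it is the main new point.
\item[2.] An exponential inequality for the stationary process produces a limiting angular velocity field on $\BS$, together with the sharp energy inequality.
\item[3.] Three families of exact identities determine this field. They replace the Hilbert expansion, and no spectral information on the linearized Doi--Onsager operator is needed.
\end{itemize}

The results have the following limitations. We do not treat fixed $\ell$, where the coefficients should differ from \eqref{coef}. The method uses reflection positivity, so the centres of the rods lie on a lattice and the kernel is of Yukawa type. For this reason transport by the solvent is modelled in Eulerian form, and the solvent has a frequency cutoff that is removed last. The two models without flow involve no such modelling choice.

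\section{Presentation of main results}

\subsection{The particle system}

Let $\T=\R^3/\mathbb Z^3$, let $L\ge4$ be even, and put $\Lambda=(L^{-1}\mathbb Z/\mathbb Z)^3$ and $N=L^3$. We write $\nabla^L_iF_x=L(F_{x+e_i/L}-F_x)$, denote the lattice Laplacian by $\Delta^L$, and set $\langle F,G\rangle_N=N^{-1}\sum_xF_x\cdot G_x$, with norm $\|\cdot\|_N$. Repeated indices $i$ are summed.

Each site carries a rod $m_x\in\BS$, and $q_x=q(m_x)$. Let $g_\ve$ be the kernel of $(1-\ve\Delta^L)^{-1}$. The mean field, the energy and the Gibbs measure are
\[
\Phi_x=\alpha\sum_yg_\ve(x-y)q_y,\qquad H=-\frac12\sum_xq_x:\Phi_x,\qquad\mu\propto e^{-H}\prod_xdm_x .
\]
Since $g_\ve$ is a probability, $|\Phi_x|\le\alpha$. Put $\ell=\sqrt\ve L$ and $\beta=N\ve=\ell^2L$. Limits are taken along an arbitrary sequence with
\begin{equation}\label{regime}
\ve\to0,\qquad\ell\to\infty .
\end{equation}
Then $\beta\to\infty$ and $\beta/N\to0$. The empirical order tensor is the measure $Q^N=N^{-1}\sum_xq_x\delta_x$.

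For a tangent vector field $W=(W_x)$ on $(\BS)^\Lambda$, its divergence with respect to $\mu$ is
\[
\Div W=e^H\sum_x\dv_{m_x}(e^{-H}W_x).
\]
For symmetric matrices $A,B$ and $\theta\in\R^3$, put $A\wedge B=Ae_i\times Be_i$ and $\theta\star A=\hat\theta A-A\hat\theta$, where $\hat\theta m=\theta\times m$. Then
\begin{equation}\label{wedge}
(\theta\star A):B=2\theta\cdot(A\wedge B)=-A:(\theta\star B),\qquad I\wedge B=0,\qquad(n\otimes n)\wedge\pa(n\otimes n)=n\times\pa n .
\end{equation}

We now introduce the solvent. Fix $K\ge0$. Let $\CV_K$ be the space of divergence-free, mean-zero trigonometric vector fields of degree at most $K$, and $\Pi_K$ the orthogonal projection onto it. Thus $\CV_0=\{0\}$. Write $u=\sum u_a\phi_a$, where $(\phi_a)$ is orthonormal for $\varrho\int u\cdot v$. With $\chi_K$ the Fej\'er kernel, let
\[
\jj^K_i[Q]=S_2^{-2}(\chi_K*Q)\wedge\pa_i(\chi_K*Q).
\]
For $v,w\in\CV_K$ define
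\begin{align*}
B[v]_x&=(I-m_x\otimes m_x)\kappa_v(x)m_x-\big(v_i\,\jj_i^K[Q^N]\big)(x)\times m_x,\\
\sa(v,w)&=\eta_s\int\nabla v:\nabla w+\frac1{2N}\sum_x(m_x\cdot D_v(x)m_x)(m_x\cdot D_w(x)m_x).
\end{align*}
The system is the diffusion $(m(t),u^N(t))$ on $(\BS)^\Lambda\times\CV_K$ with generator
\begin{equation}\label{gen}
\begin{aligned}
\CL={}&\frac1\ve\Div\nabla_m+B[u]\cdot\nabla_m\\
&+\sum_a\Big\{\frac1\beta\Div B[\phi_a]-\varrho\int(u\cdot\nabla u)\cdot\phi_a-\sa(u,\phi_a)\Big\}\pa_{u_a}+\frac1\beta\sum_{a,b}\sa(\phi_a,\phi_b)\pa_{u_a}\pa_{u_b}.
\end{aligned}
\end{equation}

The first term is rotational Brownian motion in the Maier--Saupe potential. For $K=0$ it is the only term, and we have the usual particle approximation of \eqref{DO} without flow. The first part of $B[u]$ is Jeffery's rotation. The second part carries the texture along by turning the rods, according to the identity $v\cdot\nabla n=(v_i\,n\times\pa_in)\times n$. The force $\beta^{-1}\Div B[\phi_a]$ is the virtual work of the rods, as in Doi's theory. The form $\sa$ contains the solvent viscosity and Doi's viscous stress, and the last term is the matching thermal noise. The invariant measure is
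\[
\pi=\mu\otimes Z_u^{-1}e^{-\beta\varrho\|u\|_{L^2}^2/2}\,du;
\]
see Section \ref{sec:exp}. We denote relative entropy by $\Ent$.

\subsection{Weak solutions}

Let $\CM=\{n\otimes n:n\in\BS\}$. For $P=n\otimes n$ write $h_P=h_n$. Given $X=(\varpi,D)$ and $X'=(\varpi',D')$ in $\R^3\times\mathcal S_0$, put $\xi=\varpi\times n$, $\xi'=\varpi'\times n$ and
\begin{equation}\label{Ddef}
\begin{aligned}
\CD_P(X,X')={}&\gamma_1\xi\cdot\xi'+\gamma_2(\xi\cdot D'n+\xi'\cdot Dn)+\alpha_1(n\cdot Dn)(n\cdot D'n)\\
&+\alpha_4D:D'+(\alpha_5+\alpha_6)Dn\cdot D'n .
\end{aligned}
\end{equation}
This is Leslie's dissipation, and it is a polynomial in $P$. For a field $P(t,x)\in\CM$ set
\begin{gather*}
\omega=P\wedge\pa_tP,\qquad\jj_i=P\wedge\pa_iP,\qquad\jj_i^K=\jj_i^K[S_2(P-I/3)],\\
\sX(\theta,\phi)=\big(\theta+\phi_i\jj^K_i-\tfrac12\curl\phi,\ D_\phi\big),\qquad
\CE(P,u)=\int\frac k4|\nabla P|^2+\frac\varrho2|u|^2 .
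\end{gather*}
Note that $\pa_tP=\omega\star P$ and $P\omega=0$.

\begin{Definition}
A pair $P\in L^\infty(0,T;H^1(\T;\CM))$, $u\in H^1(0,T;\CV_K)$ with $\pa_tP\in L^2$ is a \emph{weak solution of $(\mathrm{EL})_K$} if, for a.e.\ $t$, all smooth $\theta:\T\to\R^3$ and all $\phi\in\CV_K$,
\begin{equation}\label{weak}
\int\varrho(\pa_tu+u\cdot\nabla u)\cdot\phi+\eta_s\nabla u:\nabla\phi+\CD_P\big(\sX(\omega,u),\sX(\theta,\phi)\big)+k\,\pa_i\theta\cdot\jj_i=0 .
\end{equation}
Its total energy at time $t$ is
\[
\CE^*(t)=\CE(P(t),u(t))+\int_0^t\!\!\int\eta_s|\nabla u|^2+\CD_P\big(\sX(\omega,u),\sX(\omega,u)\big).
\]
\end{Definition}

If $\jj^K$ is replaced by $\jj$ and $\phi$ is any divergence-free field, then for smooth fields \eqref{weak} is \eqref{EL}. Indeed, $\phi=0$ gives the director equation. The choice $\theta=-\phi_i\jj_i$ turns the last two terms into $\sigma^L_{ij}\pa_i\phi_j$ and $k\phi_i\pa_in\cdot\Delta n$, and gives the momentum equation. For $K=0$, \eqref{weak} is the harmonic map heat flow
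\begin{equation}\label{HM}
\gamma_1\pa_tn=k(\Delta n+|\nabla n|^2n)
\end{equation}
in the conservation form of \cite{Ch}, for line fields.

\subsection{The hydrodynamic limit}

The first theorem is global in time and allows singularities.

\begin{Theorem}\label{thm:weak}
Fix $K\ge0$ and $T>0$, and assume \eqref{regime}. Suppose that the initial laws $\nu^N$ satisfy
\begin{equation}\label{ent}
\limsup\beta^{-1}\Ent(\nu^N|\pi)\le E_0<\infty .
\end{equation}
Then the laws of $(Q^N,u^N)$ are tight in $C([0,T];H^{-2}(\T)\times\CV_K)$. Every limit point is the law of $(S_2(P-I/3),u)$, where $(P,u)$ is almost surely a weak solution of $(\mathrm{EL})_K$, and
\begin{equation}\label{energy}
\E\sup_{t\le T}\CE^*(t)\le E_0 .
\end{equation}
Along the same subsequence, $N^{-1}\sum_xG(x,m_x(t))$ converges in law to $\int\langle G(x,\cdot)\rangle_{h_{P(t,x)}}dx$ for each $t$ and each continuous $G$.
\end{Theorem}

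We call $\nu^N$ \emph{well prepared for $(P_0,u_0)$} if \eqref{ent} holds with $E_0=\CE(P_0,u_0)$ and $(Q^N,u^N)\to(S_2(P_0-I/3),u_0)$ in probability under $\nu^N$.

\begin{Proposition}\label{prop:data}
Let $n_0=R(\cdot)e_3$ with $R\in C^\infty(\T;SO(3))$, and let $u_0\in\CV_K$. Along every sequence satisfying \eqref{regime} there are laws that are well prepared for $(n_0\otimes n_0,u_0)$.
\end{Proposition}

\begin{Remark}
Such an $R$ exists whenever the smooth field $n_0$ omits a point of $\BS$, in particular under the assumption $|n\times\mathbf c|\ge c_0$ of \cite{WZZ}. The laws are obtained by conditioning $\mu$ on its mean director and turning the rod at $x$ by $R(x)$.
\end{Remark}

\begin{Theorem}\label{thm:smooth}
Assume \eqref{regime}.
\begin{itemize}
\item[(i)] Let $(\bar n,\bar v)$ be a smooth solution of \eqref{EL}--\eqref{coef} on $[0,T]\times\T$ with $\int\bar v=0$. There is $C$ with the following property. If $K\ge1$ and the initial laws are well prepared for $(\bar n\otimes\bar n(0),\Pi_K\bar v(0))$, then
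\[
\Pp\Big(\sup_{t\le T}\big\{\|Q^N-S_2q(\bar n)\|_{H^{-2}}+\|u^N-\bar v\|_{L^2}\big\}>\frac CK\Big)\longrightarrow0 .
\]
\item[(ii)] Let $K=0$, let $\bar n$ be a smooth solution of \eqref{HM}, and let the initial laws be well prepared for $(\bar n\otimes\bar n(0),0)$. Then $Q^N\to S_2q(\bar n)$ in probability in $C([0,T];H^{-2})$.
\end{itemize}
\end{Theorem}

\begin{Remark}
By a diagonal argument, the particle system converges to $(\bar n,\bar v)$ if $K\to\infty$ slowly enough. Since the sequence in \eqref{regime} is arbitrary, $L$ may grow faster than any prescribed function of $\ell$.
\end{Remark}

\subsection{The Lebwohl--Lasher model}

The nearest-neighbour model of \cite{LL} at inverse temperature $\ell^2$ has the energy
\begin{equation}\label{LLH}
H=\frac{\ell^2}2\sum_{\{x,y\}:\,x\sim y}|q_x-q_y|^2=\mathrm{const}-\ell^2\sum_{\{x,y\}:\,x\sim y}(m_x\cdot m_y)^2 .
\end{equation}
Put $\ve=\ell^2/L^2$, $\beta=N\ve$ and $\CL=\ve^{-1}\Div\nabla_m$.

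\begin{Theorem}\label{thm:LL}
For the model \eqref{LLH}, let $L\to\infty$ and $\ell\to\infty$ at arbitrary rates. Then Theorem \ref{thm:weak}, Proposition \ref{prop:data} and Theorem \ref{thm:smooth}(ii) hold with $K=0$, $S_2=\gamma_1=1$ and $k=2$. In the last statement of Theorem \ref{thm:weak}, $G$ is even in $m$ and $h_n$ is replaced by $\delta_n$.
\end{Theorem}

\section{Twisted Gaussian domination}\label{sec:GD}

We repeatedly use the entropy inequality $\E_\nu F\le\Ent(\nu|\mu)+\log\E_\mu e^F$. It implies
\begin{equation}\label{max}
\E_\mu e^{\beta F_j}\le1\ \ (1\le j\le j_0)\qquad\Longrightarrow\qquad\E_\nu\max_jF_j\le\frac{\Ent(\nu|\mu)+\log j_0}\beta .
\end{equation}
For $p\in\mathbb Z^3\cap(-L/2,L/2]^3$, the eigenvalues $\lambda_p$ of $-\Delta^L$ satisfy $\lambda_p\ge16|p|^2$. Therefore
\begin{equation}\label{green}
\sum_{p\ne0}\frac1{\ve\lambda_p}\le\frac{CL}\ve=\frac{CN}{\ell^2},\qquad0\le g_\ve(x)\le g_\ve(0)\le\frac1N+\frac C{\ell^2}.
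\end{equation}

\subsection{The auxiliary field}

Let $\hat\mu$ be the probability measure on pairs $(m,\Psi)$, with $\Psi_x\in\mathcal S_0$, whose density is proportional to
\[
\exp\Big(-\frac1{2\alpha}\sum_x\big(|\Psi_x|^2+\ve|\nabla^L\Psi_x|^2\big)+\sum_x\Psi_x:q_x\Big).
\]
It has the following properties.
\begin{itemize}
\item[(a)] The law of $m$ is $\mu$, and $\Psi=\Phi+\zeta$. Here $\zeta$ is independent of $m$, and its five components are independent centred Gaussian fields with covariance $\alpha g_\ve$.
\item[(b)] Given $\Psi$, the rods are independent, with densities proportional to $e^{\Psi_x:q}$. We denote the corresponding average by $\langle\cdot\rangle_{\Psi_x}$.
\item[(c)] The law of $\Psi$ is proportional to
\begin{equation}\label{Psi}
\exp\Big(-\frac{\ell^2}{2\alpha}\sum_{x\sim y}|\Psi_x-\Psi_y|^2\Big)\prod_xe^{-V(\Psi_x)}d\Psi_x,\qquad V(\Psi)=\frac{|\Psi|^2}{2\alpha}-\log\int_\BS e^{\Psi:q}dm,
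\end{equation}
where each bond is counted once.
\end{itemize}
The expression $\int f\log f-\Psi:\int qf+|\Psi|^2/2\alpha$ has minimum $A[f]$ in $\Psi$ and minimum $V(\Psi)$ in $f$. By \eqref{nematic}, the set of minimizers of $V$ is therefore $\CN=\alpha S_2(\CM-I/3)$.

\subsection{The main inequality}

Put $\er=L^{-1}\|\nabla^L\Phi\|_N+L^{-1}+\ell^{-2}$. This random variable is bounded by a constant.

\begin{Proposition}\label{prop:twist}
Let $\Theta_i:\T\to\R^3$ and $Z_i:\T\to\mathcal S_0$ be smooth, and put $Y_i=Z_i+\Theta_i\star\Phi$. There is $C=C(\Theta,Z)$ such that
\begin{equation}\label{twist}
\E_\mu\exp\Big(\frac\beta{2\alpha}\big\{2\langle\nabla^L\Phi,Y\rangle_N-\|Y\|_N^2\big\}-C\beta\er\Big)\le1 .
\end{equation}
If $\Theta=0$, this holds with $C=0$ for every deterministic lattice field $Z$.
\end{Proposition}

The proof rests on the next lemma. For translations it is the Gaussian domination of Fr\"ohlich, Simon and Spencer \cite{FSS}. For rotations it is a diamagnetic inequality of the kind proved by Brydges, Fr\"ohlich and Seiler \cite{BFS}. The usual reflection argument \cite{FILS} treats both at once.

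\begin{Lemma}\label{lem:RP}
Let $\sigma$ be a finite measure on $\mathcal S_0$ and $c>0$. Assign to each oriented bond an affine isometry $T_{xy}$ of $\mathcal S_0$, with $T_{yx}=T_{xy}^{-1}$. Then
\[
\mathcal Z(T):=\int\exp\Big(-c\sum_{x\sim y}|\Psi_x-T_{xy}\Psi_y|^2\Big)\prod_x\sigma(d\Psi_x)\le\mathcal Z(\mathrm{id}).
\]
\end{Lemma}

\begin{proof}
Cut the torus into two equal halves by a pair of parallel planes that bisect bonds. On each cut bond use
\[
e^{-c|a-b|^2}=\int e^{i\tau:a}\,\overline{e^{i\tau:b}}\,\gamma(d\tau),
\]
where $\gamma$ is a Gaussian measure, and apply the Cauchy--Schwarz inequality in the variables $\tau$. This gives $\mathcal Z(T)^2\le\mathcal Z(T^+)\mathcal Z(T^-)$. Here $T^\pm$ agrees with $T$ on one half and with its mirror image on the other. On the cut bonds $T^\pm$ is the identity, because $|T_{xy}a-T_{xy}b|=|a-b|$.

Consider the finitely many assignments whose values are the identity or one of the given isometries. Among those maximizing $\mathcal Z$, choose one with the fewest nontrivial bonds. If it has a nontrivial bond, cut through that bond. Both $T^+$ and $T^-$ are then maximizers, and one of them has fewer nontrivial bonds, which is a contradiction.
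\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
For $y=x+e_i/L$ take $T_{xy}\Psi=U_{xy}\Psi-Z_i(x)/L$, where $U_{xy}=\exp(-L^{-1}\Theta_i(x)\star)$ is orthogonal. By \eqref{Psi} and Lemma \ref{lem:RP}, $\E_{\hat\mu}e^{F(\Psi)}\le1$ for
\[
F(\Psi)=\frac{\ell^2}{2\alpha}\sum_{x\sim y}\big\{|\Psi_x-\Psi_y|^2-|\Psi_x-T_{xy}\Psi_y|^2\big\}.
\]
Jensen's inequality in $\zeta$ gives $\E_\mu\exp(\E_\zeta F(\Phi+\zeta))\le1$. Moreover
\[
\E_\zeta F(\Phi+\zeta)=F(\Phi)+\ell^2\sum_{x\sim y}g_\ve(x-y)\tr(U_{xy}-I).
\]
The map $\Theta_i\star$ is antisymmetric, so the trace is $O(L^{-2})$. By \eqref{green}, the last term is $O(\beta g_\ve(0))=O(\beta\er)$.

Next, $F(\Phi)=\frac\beta{2\alpha}\{2\langle\nabla^L\Phi,Y'\rangle_N-\|Y'\|_N^2\}$, where
\[
Y_i'(x)=Z_i(x)+L(I-U_{xy})\Phi_y=Y_i(x)+L^{-1}\Theta_i\star\nabla_i^L\Phi_x+O(L^{-1})
\]
with no sum over $i$. The middle term on the right is orthogonal to $\nabla^L_i\Phi_x$, and $Y,Y'$ are bounded. Hence replacing $Y'$ by $Y$ changes $F(\Phi)$ by $O(\beta\er)$. If $\Theta=0$, both errors vanish.
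\end{proof}

\section{Local equilibrium and the elastic torque}\label{sec:static}

This section concerns random configurations at one instant.

\begin{Proposition}\label{prop:static}
Let random configurations be defined on one probability space, with laws $\nu^N$ satisfying $\Ent(\nu^N|\mu)\le C_0\beta$. Suppose that $Q^N\to Q$ in $H^{-2}$ almost surely. Then almost surely $Q=S_2(P-I/3)$ with $P\in H^1(\T;\CM)$, and the following limits hold in $L^1(\Pp)$.
\begin{itemize}
\item[(i)] For every smooth $F(x,m,\Phi)$,
\[
\frac1N\sum_xF(x,m_x,\Phi_x)\to\int\big\langle F(x,\cdot,\alpha Q(x))\big\rangle_{h_{P(x)}}dx .
\]
\item[(ii)] For every smooth $\theta:\T\to\R^3$,
\[
\frac1\beta\Div(\theta\times m)\to-k\int\pa_i\theta\cdot\jj_i .
\]
The $L^1(\Pp)$ norm of the left side is bounded by a constant depending only on $\theta$, $C_0$ and $\alpha$.
\end{itemize}
\end{Proposition}

We extend $\nu^N$ to a law of $(m,\Psi)$ by putting $\Psi=\Phi+\zeta$ with an independent $\zeta$. The entropy relative to $\hat\mu$ is again $\Ent(\nu^N|\mu)$. Let $\Phi^{\ge r}$ be the part of $\Phi$ with frequencies $|p|\ge r$. The following lemma is close in spirit to the mean-field bounds of \cite{BCC}.

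\begin{Lemma}\label{lem:IR}
If $\Ent(\nu^N|\mu)\le C_0\beta$, then for $r\ge1$
\begin{gather}
\E\|\Phi^{\ge r}\|_N^2\le C\big(C_0r^{-2}+\ell^{-2}\big),\qquad\E\,\er\to0,\label{IR}\\
\E\|\Psi-\Phi\|_N^2+\E\|\dist(\Psi,\CN)\|_N^2\to0 .\label{well}
\end{gather}
\end{Lemma}

\begin{proof}
Use \eqref{twist} with $\Theta=0$ and $Z$ a lattice gradient. For every mean-zero field $F$ this gives
\[
\E_\mu\exp\Big(\sum_xF_x:\Phi_x\Big)\le\exp\Big(\frac\alpha2\sum_xF_x:\big((-\ve\Delta^L)^{-1}F\big)_x\Big).
\]
Let $s=8\ve r^2/\alpha$, so that $s\alpha/(\ve\lambda_p)\le\frac12$ for $|p|\ge r$. Take $F=\sqrt s\,w^{\ge r}$, where $w$ is a standard Gaussian field, and average over $w$. By \eqref{green},
\[
\E_\mu\exp\Big(\frac{sN}2\|\Phi^{\ge r}\|_N^2\Big)\le\prod_{|p|\ge r}\Big(1-\frac{s\alpha}{\ve\lambda_p}\Big)^{-5/2}\le e^{CsN/\ell^2}.
\]
The entropy inequality gives the first part of \eqref{IR}. The second part follows from $L^{-1}\|\nabla^L\Phi\|_N\le Cr/L+C\|\Phi^{\ge r}\|_N$.

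We have $\E\|\zeta\|_N^2=5\alpha g_\ve(0)\to0$. Put $V_0=V-\min V$ and fix $\Psi_*\in\CN$. Since $V-|\Psi|^2/2\alpha$ is concave, $V_0\le|\Psi-\Psi_*|^2/2\alpha$. Since $V_0\ge0$ and $V_0\ge|\Psi|^2/4\alpha-C$, we have $\frac12V_0\ge\delta|\Psi|^2/2\alpha-C\delta$ for $0<\delta\le\frac14$. Bounding the numerator and the denominator by Gaussian integrals, we get
\[
\E_{\hat\mu}\exp\Big(\frac12\sum_xV_0(\Psi_x)\Big)\le e^{C\delta N}\prod_p\Big(\frac{1+\ve\lambda_p}{\delta+\ve\lambda_p}\Big)^{5/2}\le\exp\Big(C\delta N+\frac C\delta+\frac{CN}{\ell^2}\Big).
\]
For $\delta=N^{-1/2}$ the exponent is $o(N)$. As $\beta=o(N)$, the entropy inequality gives $\E N^{-1}\sum_xV_0(\Psi_x)\to0$. Finally, for each $\delta'>0$ we have $\dist(\cdot,\CN)^2\le\delta'+C_{\delta'}V_0$, and \eqref{well} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
\textbf{Step 1. Strong convergence.}
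Extend $\Phi$ to be constant on lattice cubes. Its discrete Fourier coefficients $\alpha(1+\ve\lambda_p)^{-1}\widehat{Q^N}(p)$ converge to $\alpha\hat Q(p)$, and $Q$ is a bounded function. By \eqref{IR},
\begin{equation}\label{strong}
\E\|\Phi-\alpha Q\|_{L^2}^2\to0 .
\end{equation}
By \eqref{well}, $\alpha Q\in\CN$ almost everywhere, so $Q=S_2(P-I/3)$ with $P\in\CM$.

Apply \eqref{max} and \eqref{twist} with $\Theta=0$ to finitely many smooth $Z$, and pass to the limit. Letting the finite set increase to a dense set, we obtain $\E\|\alpha\nabla Q\|_{L^2}^2\le2\alpha C_0$.

\smallskip
\textbf{Step 2. Local equilibrium.}
We may assume that $F$ is bounded and Lipschitz. Let
\[
\Sigma=\frac1N\sum_x\big\{F(x,m_x,\Psi_x)-\langle F(x,\cdot,\Psi_x)\rangle_{\Psi_x}\big\}.
\]
By property (b) and Hoeffding's inequality, $\E_{\hat\mu}e^{sN|\Sigma|}\le2e^{Cs^2N}$ for $s>0$. Hence $\E|\Sigma|\le(C_0\beta+\log2)/(sN)+Cs$, and so $\E|\Sigma|\to0$. By \eqref{well} and \eqref{strong}, $\Psi$ and $\Phi$ both converge to $\alpha Q$. Since $\langle\cdot\rangle_{\alpha Q}=\langle\cdot\rangle_{h_P}$, this proves (i).

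\smallskip
\textbf{Step 3. The torque.}
The field $\theta\times m$ is divergence free on $\BS$, and $\alpha q=\Phi-\ve\Delta^L\Phi$. Using \eqref{wedge} and summing by parts,
\begin{equation}\label{noether}
\Div(\theta\times m)=\sum_x\Phi_x:(\theta\star q_x)=\frac\ve\alpha\sum_x(\theta\star\Phi_x):\Delta^L\Phi_x=-\frac\beta\alpha\big\langle\nabla_i^L\theta\star\Phi,\nabla^L_i\Phi\big\rangle_N .
\end{equation}
Put $\Theta_i=\pa_i\theta$ and $I_N=\langle\Theta\star\Phi,\nabla^L\Phi\rangle_N$. Then $\beta^{-1}\Div(\theta\times m)=-I_N/\alpha+O(\er)$.

Let $s\ge1$ and let $\mathcal F$ be a finite set of smooth fields $Z$. Apply \eqref{max} and \eqref{twist} to the pairs $(\pm s\Theta,\mp sZ)$ with $Z\in\mathcal F$. Since $\E\,\er\to0$,
\begin{equation}\label{key}
\E\max_{Z\in\mathcal F}\Big\{2s\big|I_N-\langle Z,\nabla^L\Phi\rangle_N\big|-s^2\|\Theta\star\Phi-Z\|_N^2\Big\}\le2\alpha C_0+o(1).
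\end{equation}
The choice $s=1$, $\mathcal F=\{0\}$ gives the uniform bound in (ii).

Given $s$, choose $\mathcal F$ and a random element $Z_*\in\mathcal F$, depending on $Q$, such that $\E\|\Theta\star\alpha Q-Z_*\|_{L^2}^2\le s^{-2}$. For each fixed $Z$, summation by parts shows that $\langle Z,\nabla^L\Phi\rangle_N$ is bounded and converges to $\int Z:\alpha\nabla Q$. Evaluating the maximum in \eqref{key} at $Z_*$ and using \eqref{strong}, we get
\[
\limsup\E\Big|I_N-\int Z_*:\alpha\nabla Q\Big|\le\frac Cs .
\]
By Step 1 and the Cauchy--Schwarz inequality, replacing $Z_*$ by $\Theta\star\alpha Q$ costs another $C/s$. Letting $s\to\infty$,
\[
I_N\to\alpha^2\int(\Theta_i\star Q):\pa_iQ=2\alpha^2S_2^2\int\pa_i\theta\cdot\jj_i\qquad\text{in }L^1(\Pp).
\]
Since $k=2\alpha S_2^2$, this is (ii).
\end{proof}

\section{The Leslie stress and coefficients}

Fix $P=n\otimes n$ and $h=h_P$. Let $\G$ be the orthogonal projection onto gradients in the space of tangent fields in $L^2(h\,dm)$. By the Hodge decomposition on $\BS$, its kernel is the closure of $\{h^{-1}\CR\psi:\psi\text{ smooth}\}$. For $X=(\varpi,D)$ put
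\[
b_X=\G(\varpi\times m)-(I-m\otimes m)Dm .
\]
The last term is the gradient of $\frac12m\cdot Dm$. The next lemma is a form of the computation in \cite[Section 8]{WZZ}.

\begin{Lemma}\label{lem:D}
We have $\CD_P(X,X')=\big\langle b_X\cdot b_{X'}+\frac12(m\cdot Dm)(m\cdot D'm)\big\rangle_h$. In particular, $\CD_P$ is nonnegative.
\end{Lemma}

\begin{proof}
It suffices to take $X'=X$. We have $\G(\varpi\times m)=\nabla_m\psi$, where $\mathcal A\psi=-\varpi\cdot\CR h$. Since $n\cdot\CR h=0$ and $h$ is axially symmetric, $\langle|\G(\varpi\times m)|^2\rangle_h=\gamma_1|\xi|^2$ with $\xi=\varpi\times n$. From $\langle m\otimes m\rangle_h=S_2P+\frac13(1-S_2)I$ we obtain
\[
\langle(\varpi\times m)\cdot Dm\rangle_h=S_2\,\xi\cdot Dn,\qquad\langle|Dm|^2\rangle_h=S_2|Dn|^2+\tfrac13(1-S_2)|D|^2 .
\]
The fourth moments of $h$, given in \cite[Lemma 8.1]{WZZ}, yield
\[
\langle(m\cdot Dm)^2\rangle_h=S_4(n\cdot Dn)^2+\tfrac47(S_2-S_4)|Dn|^2+2\big(\tfrac1{35}S_4-\tfrac2{21}S_2+\tfrac1{15}\big)|D|^2 .
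\]
The right side of the asserted identity equals
\[
\gamma_1|\xi|^2-2S_2\,\xi\cdot Dn+\langle|Dm|^2\rangle_h-\tfrac12\langle(m\cdot Dm)^2\rangle_h .
\]
By \eqref{coef}, this is \eqref{Ddef}.
\end{proof}

\section{The hydrodynamic limit}\label{sec:dyn}

In this section we prove Theorem \ref{thm:weak}.

\subsection{An exponential inequality}\label{sec:exp}

Write $\CL=\dv_\pi(\mathsf M\nabla)+\mathsf b\cdot\nabla$. The matrix $\mathsf M$ has the blocks $\ve^{-1}I$ and $\beta^{-1}\sa(\phi_a,\phi_b)$, and
\[
\mathsf b=\Big(B[u],\ \frac1\beta\Div B[\phi_a]-\varrho\int(u\cdot\nabla u)\cdot\phi_a\Big).
\]
Then $\dv_\pi\mathsf b=0$. Indeed, the two terms containing $B$ contribute $\Div B[u]$ and $-\Div B[u]$. The convection term preserves $\|u\|_{L^2}$, and it preserves volume because $\sum_a\phi_a\otimes\phi_a$ does not depend on $x$.

The operator $\CL$ is elliptic with smooth coefficients. The function $1+\|u\|^2_{L^2}$ is a Lyapunov function for $\CL$ and for $\CL^*=\dv_\pi(\mathsf M\nabla)-\mathsf b\cdot\nabla$. Hence neither process explodes, $\pi$ is invariant, and the time reversal of the stationary process has generator $\CL^*$.

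Let $\Pp_\pi$ and $\Pp_\nu$ be the path laws with initial distributions $\pi$ and $\nu=\nu^N$. We have $\Ent(\Pp_\nu|\Pp_\pi)=\Ent(\nu|\pi)$. In particular, the law of $m(t)$ has entropy at most $C_0\beta$ relative to $\mu$, uniformly in $t$.

We call a tangent field \emph{admissible} if it is a finite sum of fields
\[
W_x=c(Q^N)\,w(x,m_x,\Phi_x),
\]
where $w$ is smooth and $c$ is a polynomial in finitely many Fourier coefficients. Such fields are bounded uniformly in $N$. The fields $B[\phi]$ are admissible. Set
\[
J_N^W(t)=\frac1\beta\int_0^t\Div W\,ds .
\]
We use the same notation when $W$ is a step function of time with admissible values.

\begin{Lemma}\label{lem:exp}
Let $W$ and $w$ be deterministic step functions on $[0,t]$, with admissible values and values in $\CV_K$ respectively. There is a functional $\mathfrak m_N$ of the path, with $\E_\nu\mathfrak m_N^2\le C/\beta$, such that
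\[
\Gamma_N=\mathfrak m_N+2J_N^W(t)+\int_0^t\big\{2\sa(u^N,w)-\sa(w,w)-\|W\|_N^2\big\}ds
\]
satisfies $\E_\pi[e^{\beta\Gamma_N}\mid m(t),u^N(t)]\le1$. Moreover, for each admissible $W$ there is $c>0$ such that
\begin{equation}\label{subG}
\E_\pi\exp\Big(c\beta\frac{|J_N^W(t)-J_N^W(s)|^2}{|t-s|}\Big)\le2 .
\end{equation}
\end{Lemma}

\begin{proof}
We use the decomposition of Lyons and Zheng \cite{LZ}. Consider the one-form $\vartheta=(\ve W,-\beta w_a)$, where $w=\sum w_a\phi_a$. Its Stratonovich integral along the path equals
\[
M+\int_0^t\big\{\dv_\pi(\mathsf M\vartheta)+\mathsf b\cdot\vartheta\big\}ds,
\]
where $M$ is the final value of a martingale with bracket $2\int\vartheta\cdot\mathsf M\vartheta$. Along the reversed path the integral changes sign. Under $\Pp_\pi$ the same formula holds for that path, with $-\mathsf b$ in place of $\mathsf b$ and with a backward martingale $M^*$ having the same total bracket. Adding the two formulas,
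\begin{equation}\label{LZ}
M+2\int_0^t\dv_\pi(\mathsf M\vartheta)\,ds=-M^* .
\end{equation}
Here $\dv_\pi(\mathsf M\vartheta)=\Div W+\beta\sa(u,w)$ and $\vartheta\cdot\mathsf M\vartheta=\beta\{\|W\|_N^2+\sa(w,w)\}$.

Put $\mathfrak m_N=M/\beta$. Then $\beta\Gamma_N=-M^*-\frac12\langle M^*\rangle$. Its exponential is the final value of an exponential martingale of the reversed process, which proves the first claim. For \eqref{subG}, use \eqref{LZ} on $[s,t]$ with $w=0$, and note that both brackets are at most $C\beta|t-s|$.
\end{proof}

\subsection{Compactness}

By It\^o's formula, for smooth $G(x,m)$ and $\phi\in\CV_K$,
\begin{align}
\frac1N\sum_xG(x,m_x)\Big|_0^t&=J_N^{\nabla_mG}(t)+\int_0^t\langle B[u^N],\nabla_mG\rangle_N\,ds+o(1),\label{ito1}\\
\varrho\int u^N\cdot\phi\,\Big|_0^t&=J_N^{B[\phi]}(t)-\int_0^t\Big\{\varrho\int(u^N\cdot\nabla u^N)\cdot\phi+\sa(u^N,\phi)\Big\}ds+o(1).\label{ito2}
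\end{align}
The terms $o(1)$ are martingales with bracket $O(1/\beta)$.

\begin{Lemma}\label{lem:tight}
Under $\Pp_\nu$, each $J_N^W$ is tight in $C[0,T]$, and $(Q^N,u^N)$ is tight in $C([0,T];H^{-2}\times\CV_K)$.
\end{Lemma}

\begin{proof}
Let $\Upsilon$ be the integral over $[0,T]^2$ of the exponential in \eqref{subG}. The inequality of Garsia, Rodemich and Rumsey \cite{GRR}, with the functions $e^{z^2}-1$ and $\sqrt z$, gives
\[
\beta\,[J_N^W]^2_{C^{1/4}}\le C\log(2+\Upsilon).
\]
The entropy inequality gives $\E_\nu\log(2+\Upsilon)\le C_0\beta+C$. Hence $J^W_N$ is tight.

The entropy inequality also gives $\E_\nu\|u^N(0)\|_{L^2}^2\le C$. Let $y(t)\in\CV_K$ collect the terms $J_N^{B[\phi_a]}$ and the martingales in \eqref{ito2}. The process $y$ is tight. Put $z=u^N-y$. Since the convection term is orthogonal to $u^N$,
\[
\frac d{dt}|z|^2\le C(1+|y|)^3(1+|z|^2).
\]
So $\sup_t|u^N|$ is tight, and then \eqref{ito2} shows that $u^N$ is tight. By \eqref{ito1}, each Fourier coefficient of $Q^N$ is tight. These coefficients are uniformly bounded and $\sum_p(1+|p|^2)^{-2}<\infty$, which proves the lemma.
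\end{proof}

Choose countable families of functions $G(x,m)$ and of fields $\theta(x)$ that are dense in $C^\infty$. The first family should include $Z(x):q(m)$ for a dense set of smooth $Z$. Let $\CW$ be a countable $\mathbb Q$-vector space of admissible fields that contains a uniformly dense set of tangent fields $w(x,m)$, together with
\begin{equation}\label{fields}
\nabla_mG,\qquad\theta\times m,\qquad B[\phi_a],\qquad W^G=\CR G+2G\,m\times\Phi m .
\end{equation}
Pass to a subsequence along which $(Q^N,u^N,(J_N^W)_{W\in\CW})$ converges in law to some $(Q,u,(J^W)_{W\in\CW})$. By the Skorokhod representation and the transfer theorem \cite[Theorems 4.30 and 6.10]{Ka}, we may realize the particle systems on one probability space so that this convergence is almost sure.

Proposition \ref{prop:static} now applies at every fixed time. It gives $Q=S_2(P-I/3)$ and the last statement of Theorem \ref{thm:weak}. Write $h=h_P$. An admissible $W$ has a limit field, again denoted by $W$, obtained by substituting $Q$ for $Q^N$ and $\alpha Q(x)$ for $\Phi_x$. By Proposition \ref{prop:static}(i), for each $t$,
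\[
\langle W,W'\rangle_N\to(W,W')_h:=\int\langle W\cdot W'\rangle_h\,dx,
\]
and $\sa(v,w)$ converges to
\[
\sa_P(v,w)=\int\eta_s\nabla v:\nabla w+\tfrac12\langle(m\cdot D_vm)(m\cdot D_wm)\rangle_h .
\]
These quantities are bounded, so their time integrals converge as well.

\subsection{The limiting velocity and the energy inequality}

We follow the usual form of energy estimates for particle systems \cite{KL}. Take a rational time $t\le T$, a smooth $Z$, an element $w_0\in\CV_K$, and step functions $W,w$ on $[0,t]$. Put
\[
\Xi_N=\Gamma_N+\frac1{2\alpha}\big\{2\langle\nabla^L\Phi(t),Z\rangle_N-\|Z\|_N^2\big\}+\varrho\int\Big(u^N(t)\cdot w_0-\frac12|w_0|^2\Big).
\]
Lemma \ref{lem:exp}, Proposition \ref{prop:twist} with $\Theta=0$, and the Gaussian law of $u$ under $\pi$ give $\E_\pi e^{\beta\Xi_N}\le1$.

Let $W$ take values in $\CW$, let the jump times be rational, and let $Z$, $w_0$ and the values of $w$ range over countable dense sets containing $0$. Each $\Xi_N$ converges in probability to
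\begin{align*}
\Xi={}&2J^W(t)-\int_0^t(W,W)_h+\int_0^t\big\{2\sa_P(u,w)-\sa_P(w,w)\big\}\\
&+\frac1{2\alpha}\int\big\{2\alpha\nabla Q(t):Z-|Z|^2\big\}+\varrho\int\Big(u(t)\cdot w_0-\frac12|w_0|^2\Big).
\end{align*}
Apply \eqref{max} on path space to finitely many choices, including the zero choice. Fatou's lemma and monotone convergence give
\begin{equation}\label{master}
\E\sup\Xi\le E_0 ,
\end{equation}
where the supremum is over the whole countable family.

In particular, almost surely $2J^W(T')-\int_0^{T'}(W,W)_h$ is bounded above, uniformly in the step function $W$ and the rational time $T'\le T$. The map $W\mapsto J^W$ is $\mathbb Q$-linear, and the limit fields are dense. By the Riesz theorem there is a tangent field $b(t,x,m)$, square integrable against $h\,dm\,dx\,dt$, such that
\begin{equation}\label{riesz}
J^W(t)=\int_0^t(b,W)_h\,ds\qquad(W\in\CW,\ t\le T).
\end{equation}
We can now evaluate the supremum in \eqref{master}. Since $\frac\alpha2|\nabla Q|^2=\frac k4|\nabla P|^2$,
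\begin{equation}\label{energy2}
\E\sup_{t\le T}\Big\{\CE(P(t),u(t))+\int_0^t\big((b,b)_h+\sa_P(u,u)\big)\Big\}\le E_0 .
\end{equation}
The passage from rational $t$ to all $t$ uses the weak continuity of $Q$ and lower semicontinuity.

\subsection{Identification of the limit}

\textbf{Step 1. The field $b$ is a gradient.}
We have $W_x^G=e^H\CR_{m_x}(e^{-H}G(x,m_x))$, and $\dv\CR\psi=0$ for every function $\psi$ on $\BS$. Hence $\Div W^G=0$ exactly. The limit field of $W^G$ is $h^{-1}\CR(hG)$. By \eqref{riesz}, for a.e.\ $(t,x)$ the field $b$ is orthogonal to all fields $h^{-1}\CR\psi$. Thus $b=\G b$.

\smallskip
\textbf{Step 2. The continuity equation.}
Passing to the limit in \eqref{ito1}, we obtain
\begin{equation}\label{cont}
\int\langle G\rangle_h\,dx\,\Big|_0^t=\int_0^t(b+B[u],\nabla_mG)_h\,ds .
\end{equation}
The choice $G=Z(x):q(m)$ shows that $\pa_tQ\in L^2$. So $P\in C([0,T];L^2)$, it takes values in $\CM$ at every time, and $\pa_tP=\omega\star P$.

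By the chain rule, $\pa_th=-(\omega\times m)\cdot\nabla_mh$. The left side of \eqref{cont} therefore equals $\int_0^t(\omega\times m,\nabla_mG)_h$. This means that $\G(b+B[u]-\omega\times m)=0$.

Since $\kappa_\phi m=D_\phi m+\frac12\curl\phi\times m$, the definition of $B$ gives
\begin{equation}\label{bX}
\G(\theta\times m-B[\phi])=b_{\sX(\theta,\phi)} .
\end{equation}
Together with Step 1, this yields $b=b_{\sX(\omega,u)}$.

\smallskip
\textbf{Step 3. Torque and force.}
Integrate Proposition \ref{prop:static}(ii) in time, using its uniform bound and dominated convergence. Then pass to the limit in \eqref{ito2}. By \eqref{riesz}, for a.e.\ $t$,
\[
(b,\theta\times m)_h=-k\int\pa_i\theta\cdot\jj_i,\qquad
(b,B[\phi])_h=\varrho\int(\pa_tu+u\cdot\nabla u)\cdot\phi+\sa_P(u,\phi).
\]
In particular $u\in H^1(0,T;\CV_K)$. By \eqref{bX} and Lemma \ref{lem:D},
\[
(b,\theta\times m-B[\phi])_h+\sa_P(u,\phi)=\int\eta_s\nabla u:\nabla\phi+\CD_P\big(\sX(\omega,u),\sX(\theta,\phi)\big).
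\]
Combining the three identities gives \eqref{weak}. By Lemma \ref{lem:D} again, \eqref{energy2} is \eqref{energy}. This proves Theorem \ref{thm:weak}. \qed

\section{Convergence to smooth solutions}

\subsection{Well prepared data}

\begin{proof}[Proof of Proposition \ref{prop:data}]
For $u$ we take the Gaussian factor of $\pi$ translated by $u_0$. Its relative entropy is $\frac12\beta\varrho\|u_0\|_{L^2}^2$, and it concentrates at $u_0$. It remains to construct the law of the rods.

Let $\Psi^{\rm av}=N^{-1}\sum_x\Psi_x$ and $Q_*=S_2q(e_3)$. Apply Lemma \ref{lem:IR} with $\nu^N=\mu$, $C_0=0$ and $r=1$. It gives
\[
s_N:=\E_{\hat\mu}\|\Psi-\Psi^{\rm av}\|_N^2\to0,
\]
and $\dist(\Psi^{\rm av},\CN)\to0$ in probability. The measure $\hat\mu$ is invariant under global rotations, which act transitively on $\CN$. So for fixed $\delta>0$ the probability $p_N$ of the event $\{|\Psi^{\rm av}-\alpha Q_*|\le\delta\}$ is bounded below for large $N$. Let $\delta=\delta_N\to0$ so slowly that $s_N/p_N\to0$ and $\beta^{-1}\log p_N\to0$. Let $\E_*$ be the expectation under $\hat\mu$ conditioned on this event.

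The conditioned law is invariant under translations and point reflections of $\Lambda$. Hence $\E_*|\Psi_x-\alpha Q_*|^2\to0$ uniformly in $x$, and the pair $(q_x,q_y)$ is exchangeable. Property (b) of Section \ref{sec:GD} is preserved by the conditioning. Since $\langle q\rangle_{\alpha Q_*}=Q_*$,
\begin{equation}\label{pair}
\E_*q_x\to Q_*,\qquad\E_*[q_x\otimes q_y]\to Q_*\otimes Q_*\qquad\text{uniformly in }x\ne y .
\end{equation}

Let $\nu$ be the law of $Rm=(R(x)m_x)_x$. Write $\rho_xA=R(x)AR(x)^T$ and $Q_0(x)=\rho_xQ_*=S_2q(n_0(x))$. By \eqref{pair}, $Q^N\to Q_0$ in probability under $\nu$. The map $m\mapsto Rm$ preserves $\prod dm_x$, so
\[
\Ent(\nu|\mu)\le\log(1/p_N)+\E_*[H(Rm)-H(m)].
\]
Exchangeability removes the term of first order in $\nabla R$:
\begin{equation}\label{cost}
\E_*[H(Rm)-H(m)]=\frac\alpha4\sum_{x,y}g_\ve(x-y)\,\E_*\big[(\rho_x-\rho_y)q_x:(\rho_x-\rho_y)q_y\big].
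\end{equation}
The kernel $g_\ve$ is the periodization of the law of the random walk with generator $\Delta^L$, stopped at an independent exponential time of mean $\ve$. That law has covariance $2\ve I$ and fourth moment $O(\ve^2)$. By \eqref{pair} and Taylor's formula, \eqref{cost} equals
\[
\frac\alpha4\cdot2\ve N\int|\nabla Q_0|^2+o(\beta)=\beta\,\frac k4\int|\nabla(n_0\otimes n_0)|^2+o(\beta).\qedhere
\]
\end{proof}

\subsection{Error estimates}

We prove Theorem \ref{thm:smooth}. Let $(P,u)$ be a limit point given by Theorem \ref{thm:weak}. For well prepared data, $\CE^*(0)=E_0$ almost surely. Then \eqref{energy} forces
\begin{equation}\label{pathwise}
\CE^*(t)\le\CE^*(0)\qquad\text{for all }t,\text{ almost surely}.
\end{equation}
The rest is a deterministic relative energy estimate; compare \cite{EmL}.

Let $K\ge1$. Put $\bar P=\bar n\otimes\bar n$ and $\bar u=\Pi_K\bar v$, and let $\bar\omega,\bar\jj$ be associated with $\bar P$. Set
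\[
\bar\tau=k\bar P\wedge\Delta\bar P,\qquad\bar\sX(\theta,\phi)=\big(\theta+\phi_i\bar\jj_i-\tfrac12\curl\phi,\ D_\phi\big),\qquad\bar X=\bar\sX(\bar\omega,\bar u).
\]
Constants below do not depend on $K$. Since $\bar u-\bar v=O(1/K)$ in $C^1([0,T]\times\T)$, equation \eqref{EL} gives
\begin{equation}\label{approx}
\Big|\int\varrho(\pa_t\bar u+\bar u\cdot\nabla\bar u)\cdot\phi+\eta_s\nabla\bar u:\nabla\phi+\CD_{\bar P}(\bar X,\bar\sX(\theta,\phi))-\bar\tau\cdot\theta\Big|\le\frac CK\big(\|\theta\|_{L^1}+\|\phi\|_{H^1}\big)
\end{equation}
for $\theta\in L^2$ and $\phi\in\CV_K$.

Write $X=\sX(\omega,u)$. Let $\delta P=P-\bar P$, and define $\delta u$, $\delta\omega$ and $\delta X=(\delta\varpi,D_{\delta u})$ in the same way. Put $\delta\jj=\jj^K-\bar\jj$. The Fej\'er kernel is a probability density and approximates smooth functions at rate $1/K$. Hence
\begin{equation}\label{dj}
\|\delta\jj\|_{L^2}\le C\|\delta P\|_{H^1}+C/K .
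\end{equation}

The relative energy is
\[
\CE(\delta P,\delta u)=\CE(P,u)+\CE(\bar P,\bar u)+\frac k2\int P:\Delta\bar P-\varrho\int u\cdot\bar u ,
\]
and it vanishes at $t=0$. We have $\frac d{dt}\CE(\bar P,\bar u)=\int\varrho\,\pa_t\bar u\cdot\bar u-\bar\tau\cdot\bar\omega$. Using \eqref{wedge} and $\pa_t\bar P=\bar\omega\star P-\bar\omega\star\delta P$, we also get
\[
\frac d{dt}\frac k2\int P:\Delta\bar P=\int\bar\tau\cdot\omega-k\,\pa_i\bar\omega\cdot\jj_i+k\,\delta\omega\cdot(\delta P\wedge\Delta\bar P)+\frac k2\pa_i\delta P:(\pa_i\bar\omega\star\delta P).
\]
Now use \eqref{pathwise}, test \eqref{weak} with $(\bar\omega,\bar u)$, and test \eqref{approx} with $(\delta\omega,\delta u)$. With $X_1=(\bar u_i\delta\jj_i,0)$ and $X_2=(\delta u_i\delta\jj_i,0)$, we have
\[
\sX(\bar\omega,\bar u)=\bar X+X_1,\qquad\bar\sX(\delta\omega,\delta u)=\delta X-X_1-X_2 .
\]
The result is
\begin{equation}\label{rel}
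\CE(\delta P,\delta u)(t)+\int_0^t\!\!\int\CD_P(\delta X,\delta X)+\eta_s|\nabla\delta u|^2\le\int_0^t\Big\{\int\mathsf r+\frac CK\big(\|\delta\omega\|_{L^1}+\|\delta u\|_{H^1}\big)\Big\},
\end{equation}
where
\begin{align*}
\mathsf r={}&(\CD_P-\CD_{\bar P})(\bar X,X_1-\delta X)+\CD_P(\delta X,X_1)-\CD_{\bar P}(\bar X,X_2)-\varrho(\delta u\cdot\nabla\bar u)\cdot\delta u\\
&+k\,\delta\omega\cdot(\delta P\wedge\Delta\bar P)+\tfrac k2\pa_i\delta P:(\pa_i\bar\omega\star\delta P).
\end{align*}

Define the pointwise quantities
\[
\mathsf d=|(I-P)\delta\varpi|+|\nabla\delta u|,\qquad\mathsf e=|\delta P|+|\nabla\delta P|+|\delta u|+|\delta\jj| .
\]
By \eqref{Ddef}, $\CD_P(\delta X,\delta X)\ge\frac12\gamma_1|(I-P)\delta\varpi|^2-C|\nabla\delta u|^2$. By Lemma \ref{lem:D} it is also nonnegative. So the integrand on the left of \eqref{rel} is at least $c\,\mathsf d^2$. Next,
\[
\delta\varpi=\delta\omega-\tfrac12\curl\delta u+\delta u_i\bar\jj_i+\bar u_i\delta\jj_i+\delta u_i\delta\jj_i,\qquad P\delta\omega=-\delta P\,\bar\omega .
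\]
These identities give $|\delta\omega|+|\delta X|\le C(\mathsf d+\mathsf e+\mathsf e^2)$. Moreover $|\delta P|\le\min(\mathsf e,2)$, and $\CD_P$ depends on $\delta\varpi$ only through $(I-P)\delta\varpi$. Therefore
\[
|\mathsf r|\le C(\mathsf d\mathsf e+\mathsf e^2),\qquad\frac d{dt}\frac12\int|\delta P|^2=\int\delta P:(\delta\omega\star P)\le C\int(\mathsf d\mathsf e+\mathsf e^2).
\]
The last term of \eqref{rel} is at most $CK^{-1}(\|\mathsf d\|_{L^2}+\|\mathsf e\|_{L^2}+\|\mathsf e\|^2_{L^2})$. We absorb $\mathsf d$ by Young's inequality, use \eqref{dj}, and apply Gr\"onwall's lemma to obtain
\[
\sup_{t\le T}\big(\|\delta P\|_{H^1}^2+\|\delta u\|_{L^2}^2\big)\le C/K^2 .
\]
This holds almost surely for every limit point, so tightness gives (i).

For (ii), we have $u=\bar u=0$ and the right side of \eqref{approx} is zero. The field $\delta\jj$ then does not occur and can be dropped from $\mathsf e$. The same estimate gives $P=\bar P$. \qed

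\section{The Lebwohl--Lasher model}

We prove Theorem \ref{thm:LL} by going through the previous sections. Put
\[
\alpha=1,\qquad\Psi=\Phi=q,\qquad\CN=\CM-I/3 .
\]
Again $\beta=\ell^2L\to\infty$. The condition $\ve\to0$ is not needed.

\smallskip
\textbf{Equilibrium estimates.}
The law of $(q_x)$ has the form \eqref{Psi}, with $e^{-V}d\Psi$ replaced by the image of $dm$ under $q$. Hence Proposition \ref{prop:twist} holds, with $\zeta=0$ in its proof. Estimate \eqref{IR} follows as before, and \eqref{well} is trivial.

Step 1 in the proof of Proposition \ref{prop:static} shows that the field $q_x$ converges strongly in $L^2$ to $Q=P-I/3$. This gives part (i) for functions that are even in $m$, with $h_n$ replaced by $\delta_n$. Since $\Div(\theta\times m)=\ve\sum_x(\theta\star q_x):\Delta^Lq_x$, the last two expressions in \eqref{noether} are still valid. So part (ii) holds with $k=2$.

\smallskip
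\textbf{Dynamics.}
Take as admissible fields $W_x=\theta(x,q_x)\times m_x$ with $\theta$ smooth. They include the gradients
\[
\nabla_m(Z:q)=2(q\wedge Z)\times m .
\]
Lemmas \ref{lem:exp} and \ref{lem:tight} are unchanged, and $\|W\|_N^2\to\int|(I-P)\theta(x,Q)|^2$. The argument leading to \eqref{riesz} gives a field $\mathbf b\in L^2([0,T]\times\T;\R^3)$ with $P\mathbf b=0$ and
\[
J^W(t)=\int_0^t\!\!\int\mathbf b\cdot\theta(x,Q).
\]
It also gives \eqref{energy2}, with $\int|\mathbf b|^2$ in place of $(b,b)_h$.

The limit of \eqref{ito1} for $G=Z:q$ is $\int\pa_tP:Z=2\int\mathbf b\cdot(P\wedge Z)$. By \eqref{wedge}, $\pa_tP=\mathbf b\star P$, and so $\mathbf b=\omega$. The torque identity becomes
\[
\int\omega\cdot\theta=-2\int\pa_i\theta\cdot\jj_i .
\]
This is \eqref{weak} with $K=0$, $\gamma_1=1$ and $k=2$.

\smallskip
\textbf{Initial data and smooth solutions.}
In the proof of Proposition \ref{prop:data}, \eqref{pair} follows directly from $\E_*|q_x-Q_*|^2\to0$. Formula \eqref{cost} holds with $\alpha g_\ve(x-y)$ replaced by $\ell^2\mathbf 1_{x\sim y}$. This kernel has second moments $2\ve I$ and third moments $O(\ve/L)$, so the conclusion is the same. The proof of Theorem \ref{thm:smooth}(ii) applies without change. \qed

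\begin{thebibliography}{99}

\bibitem{BCC} M. Biskup, L. Chayes and N. Crawford, \emph{Mean-field driven first-order phase transitions in systems with long-range interactions}, J. Stat. Phys. 122 (2006), 1139--1193.

\bibitem{BFS} D. Brydges, J. Fr\"ohlich and E. Seiler, \emph{On the construction of quantized gauge fields. I. General results}, Ann. Physics 121 (1979), 227--284.

\bibitem{Ch} Y. Chen, \emph{The weak solutions to the evolution problems of harmonic maps}, Math. Z. 201 (1989), 69--74.

\bibitem{DFL} P. Degond, A. Frouvelle and J.-G. Liu, \emph{From kinetic to fluid models of liquid crystals by the moment method}, arXiv:2106.16228.

\bibitem{DE} M. Doi and S. F. Edwards, \emph{The Theory of Polymer Dynamics}, Oxford University Press, 1986.

\bibitem{EZ} W. E and P. Zhang, \emph{A molecular kinetic theory of inhomogeneous liquid crystal flow and the small Deborah number limit}, Methods Appl. Anal. 13 (2006), 181--198.

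\bibitem{EmL} E. Emmrich and R. Lasarzik, \emph{Weak-strong uniqueness for the general Ericksen--Leslie system in three dimensions}, arXiv:1712.00660.

\bibitem{FS} I. Fatkullin and V. Slastikov, \emph{Critical points of the Onsager functional on a sphere}, Nonlinearity 18 (2005), 2565--2580.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, \emph{Infrared bounds, phase transitions and continuous symmetry breaking}, Comm. Math. Phys. 50 (1976), 79--95.

\bibitem{FuS} T. Funaki and H. Spohn, \emph{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. 185 (1997), 1--36.

\bibitem{Gao} Y. Gao, K. Kirkpatrick, J. Marzuola, J. Mattingly and K. Newhall, \emph{Limiting behaviors of high dimensional stochastic spin ensembles}, arXiv:1806.05282.

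\bibitem{GRR} A. M. Garsia, E. Rodemich and H. Rumsey, \emph{A real variable lemma and the continuity of paths of some Gaussian processes}, Indiana Univ. Math. J. 20 (1970), 565--578.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988), 31--59.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{KD} N. Kuzuu and M. Doi, \emph{Constitutive equation for nematic liquid crystals under weak velocity gradient derived from a molecular kinetic equation}, J. Phys. Soc. Japan 52 (1983), 3486--3494.

\bibitem{LP} J. L. Lebowitz and O. Penrose, \emph{Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition}, J. Math. Phys. 7 (1966), 98--113.

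\bibitem{LL} P. A. Lebwohl and G. Lasher, \emph{Nematic-liquid-crystal order: a Monte Carlo calculation}, Phys. Rev. A 6 (1972), 426--429.

\bibitem{LZZ} H. Liu, H. Zhang and P. Zhang, \emph{Axial symmetry and classification of stationary solutions of Doi--Onsager equation on the sphere with Maier--Saupe potential}, Commun. Math. Sci. 3 (2005), 201--218.

\bibitem{LW} Y. Liu and W. Wang, \emph{The small Deborah number limit of the Doi--Onsager equation without hydrodynamics}, J. Funct. Anal. 275 (2018); arXiv:1707.05962.

\bibitem{LZ} T. J. Lyons and W. A. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, \emph{The small Deborah number limit of the Doi--Onsager equation to the Ericksen--Leslie equation}, Comm. Pure Appl. Math. 68 (2015), 1326--1398. Numbering refers to arXiv:1206.5480.

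\bibitem{Y} H.-T. Yau, \emph{Relative entropy and hydrodynamics of Ginzburg--Landau models}, Lett. Math. Phys. 22 (1991), 63--80.

\end{thebibliography}

\end{document}
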